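# Granville's odd-multiplicity conjecture for the Fibonacci numbers and all real Lucas sequences with odd parameters

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P,Q$ be coprime integers and put $\Delta=P^2-4Q$. Define
$$U_0=0,\qquad U_1=1,\qquad U_{n+2}=PU_{n+1}-QU_n.$$
A prime divisor of $U_n$ is *primitive* if it does not divide $\Delta U_1\cdots U_{n-1}$. In a nondegenerate sequence, primitive divisors exist for $n>12$ when $\Delta>0$ (Carmichael), and for $n>30$ in general (Bilu–Hanrot–Voutier). These theorems give no information on multiplicities.

Granville [3] conjectured that, in every nondegenerate Lucas sequence, every sufficiently late term has a primitive prime divisor of **odd multiplicity**.

**Previous results.** Granville proved the conjecture when $\Delta>0$ and $Q\equiv2\pmod4$. He posed the case of odd $P,Q$, which includes the Fibonacci numbers, as a challenge. For odd $P,Q$ with $\Delta>0$, square terms and square products of two terms were treated by Cohn [2] and by McDaniel and Ribenboim [5], [7]. I know of no later result settling the conjecture for the Fibonacci numbers. The literature, apart from [4], is cited from memory.

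**Theorem 1.** *Let $P,Q$ be coprime odd integers with $\Delta>0$. If*
$$n\notin\{1,2,3,5,6,10,12\},$$
*then $U_n$ has a primitive prime divisor of odd multiplicity. This also holds for $n=5$ if $Q\equiv1\pmod4$, and for $n=10$ if $Q\equiv3\pmod 4$.*

The list is sharp. The Fibonacci numbers fail at $1,2,5,6,12$. The pair $(P,Q)=(1,-3)$ has $U_3=4$. The pair $(5,-19)$ has $U_2=5$ and $U_{10}=5\cdot31^2\,U_2U_5$.

**Corollary 2.** *For a finite set $I$ of positive integers, $\prod_{i\in I}F_i$ is a square if and only if $I\setminus\{1,2,12\}$ is empty or equals $\{3,6\}$. Consequently,*
$$[\mathbb Q(\sqrt{F_1},\dots,\sqrt{F_N}):\mathbb Q]=2^{N-4}\qquad(N\ge12).$$

*Proof.* Discard the squares $F_1,F_2,F_{12}$. By Theorem 1, the largest remaining index in a square product is at most $6$. Now inspect $F_3,\dots,F_6=2,3,5,8$. ∎

Together with Granville's theorem, this proves the conjecture whenever $\Delta>0$, $P$ is odd and $4\nmid Q$. I do not prove the other cases.

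**Method.** Just and Pollack [4], building on Schinzel–Wójcik and Banaszak, take a positive number that is congruent to a negative one. Reciprocity turns this mismatch into a nontrivial residue symbol, and hence into a new prime divisor. Such a prime can be chosen to have odd multiplicity.

We apply this idea in real cyclotomic fields. The new work is to show that some unit always detects the mismatch. If none does, certain Dedekind sums have constant parity. We propagate this constancy to denominators $3^J$, where it is false. Jacobi symbols were earlier applied to squares in Lucas sequences by Cohn, Terjanian, Rotkiewicz and Granville.

## 2. The reciprocity argument

For $n\ge3$, put
$$\zeta=e^{2\pi i/n},\qquad \lambda=\zeta+\zeta^{-1},\qquad K_n=\mathbb Q(\lambda),\qquad y_n=-1-\lambda.$$
The ring of integers of $K_n$ is $\mathbb Z[\lambda]$. Its embeddings are $\tau_c:\lambda\mapsto2\cos(2\pi c/n)$, for $0<c<n/2$ with $(c,n)=1$. We have $\tau_c y_n<0$ exactly when $c$ lies in
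$$X=\{c:0<c<n/3,\ (c,n)=1\}.$$
Define
$$\varepsilon(u)=\prod_{c\in X}\operatorname{sgn}\tau_c u.$$

Call an odd prime $p\mid n$ *special* if $p\equiv\pm1$ modulo the prime-to-$p$ part of $n$. A special prime is the largest prime factor of $n$, so there is at most one.

Call $n\ge5$ *bad* if there is a possibly empty set $\mathcal P$ of prime ideals of $K_n$, all above a special prime, such that
$$\varepsilon(u)=\prod_{\mathfrak p\in\mathcal P}\left(\frac u{\mathfrak p}\right)\quad\text{for every unit }u\in\mathbb Z[\lambda].\tag{1}$$

**Lemma 3.** *Let $R\equiv-1$ and $S\equiv1\pmod4$ be coprime, with $R>2|S|$. Suppose $n$ is not of the form $2^v$ or $3\cdot2^v$ with $v\ge0$. If every prime not dividing $2n$ has even exponent in $N_{K_n/\mathbb Q}(R-S\lambda)$, then $n$ is bad.*

*Proof.* Put $\eta=R-S\lambda$ and $\xi=\eta/y_n$. Let $\mathfrak p$ be a prime above $p$, and let $z$ be the prime-to-$p$ part of $n$. Modulo a prime above $\mathfrak p$, the element $\zeta$ has order $z$.

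If $\mathfrak p\mid y_n$, then $z\mid3$, so $p$ is odd and divides $n$.

If $\mathfrak p\mid\eta$, then $p\nmid S$ and $\lambda\equiv R/S\pmod{\mathfrak p}$. So $\mathfrak p$ has degree one and is the only prime above $p$ dividing $\eta$. Hence $v_{\mathfrak p}(\eta)=v_p(N\eta)$.

In either case $\lambda$ reduces into $\mathbb F_p$, which forces $p\equiv\pm1\pmod z$. Therefore every odd prime ideal at which $\xi$ has odd valuation lies above a special prime.

Now apply Hilbert reciprocity, $\prod_v(u,\xi)_v=1$, to a unit $u$.

- Above $2$ we have $\xi\equiv1\pmod4$. So $\sqrt\xi$ generates an unramified extension, and the symbol is $1$.
- At an odd $\mathfrak p$, the symbol is $(u/\mathfrak p)^{v_{\mathfrak p}(\xi)}$.
- Since $\eta$ is totally positive, the real places contribute $\varepsilon(u)$.

This gives (1). ∎

Sections 3–7 prove the following.

**Proposition 4.** *If $n\ne10$ and $n$ is not of the form $2^v$ or $3\cdot2^v$, then $n$ is not bad.*

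*Proof of Theorem 1.* Let $\alpha,\beta$ be the roots of $x^2-Px+Q$, and put $R=P^2-2Q$. Then $R\equiv-1\pmod4$, $(R,Q)=1$ and $R>2|Q|$. The homogeneous cyclotomic values $\Phi_d=\Phi_d(\alpha,\beta)$ satisfy
$$U_n=\prod_{1<d\mid n}\Phi_d,\qquad \Phi_n=N_{K_n/\mathbb Q}(R-Q\lambda)>0\quad(n\ge3).$$
If $p\mid\Phi_n$ and $p\nmid n$, then $\alpha/\beta$ has order exactly $n$ modulo a prime above $p$. So $p$ is primitive and $v_p(U_n)=v_p(\Phi_n)$. It therefore suffices to find $p\nmid n$ with $v_p(\Phi_n)$ odd.

Suppose $n$ is not of the form $2^v$ or $3\cdot2^v$. If $Q\equiv1\pmod4$, apply Lemma 3 and Proposition 4 with $S=Q$. If $Q\equiv3\pmod4$, take $S=-Q$ and replace $n$ by the order of $-\zeta$. That order has the same odd part as $n$, and equals $10$ only for $n=5$.

For the other indices, put $V_k=\alpha^k+\beta^k$, so that $V_{2k}=V_k^2-2Q^k$. If $n=2^v\ge4$, then $\Phi_n=V_{n/2}\equiv3\pmod4$, which suffices.

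If $n=3\cdot2^v\ge24$, put $k=n/6$. Then $\Phi_n=V_k^2-3Q^k\equiv6\pmod8$. Modulo $3$, we have $V_k\equiv V_{k/2}^2+(Q^{k/4})^2$, a sum of coprime squares, so $3\nmid\Phi_n$. Thus $\Phi_n/2$ is a nonsquare coprime to $6$. ∎

## 3. Reductions and explicit cases

For a totally real field $K$, write $[y,u]_K=\prod_{\tau y<0}\operatorname{sgn}\tau u$. Thus $\varepsilon(u)=[y_n,u]_{K_n}$. If $u$ lies in a subfield $K'$, grouping embeddings gives
$$[y,u]_K=[N_{K/K'}y,u]_{K'}.\tag{2}$$
For $3\nmid k$, we also have
$$\prod_{\rho^k=1}\bigl(-1-\rho w-(\rho w)^{-1}\bigr)=-1-w^k-w^{-k},\tag{3}$$
as one sees by comparing zeros and leading coefficients.

**Lemma 5.** *Let $n=kn'$ be bad, with $n'\ge5$. Then $n'$ is bad in each of these cases:*

1. *$3\nmid k$ and every prime factor of $k$ divides $n'$;*
2. *$k=3$ and $3\nmid n'$.*

*Proof.* In the first case, (3) gives $N_{K_n/K_{n'}}y_n=y_{n'}$. In the second, this norm is $(2-\lambda')(-1-\lambda')$, where $\lambda'$ is a conjugate of $2\cos(2\pi/n')$. The factor $2-\lambda'$ is totally positive.

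In both cases, a special prime of $n$ is special for $n'$. Each residue symbol in (1) restricts to a power of a residue symbol of $K_{n'}$. Now restrict (1) and use (2), applying a Galois automorphism in the second case. ∎

**Lemma 6.** *The following are not bad: the primes $n\ge5$; the numbers $20,30,50$; and the numbers $3^j$ and $2\cdot3^j$ with $j\ge2$.*

*Proof.* **Primes.** We adapt Cohn's device. Let $n=p$. The units $\lambda_k=\zeta^k+\zeta^{-k}$, $p\nmid k$, are all congruent to $2$ at the prime above $p$. So (1) would make $\varepsilon(\lambda_k)$ constant.

Choose $r\in\{\pm1,\pm3\}$ with $p\equiv r\pmod8$. Write $p=4kh+r$, where $k\ge1$ is a power of $2$. The zeros of $\cos(2\pi kx)$ in $(0,1/3)$ are the points $l/(4k)$ with $l$ odd and $0<l<4k/3$. Their number is odd, because $\cos(2\pi k/3)<0$. We have $\varepsilon(\lambda_k)=(-1)^E$, where
$$E=\sum_l\left(\left\lfloor\frac p3\right\rfloor-\left\lfloor\frac{pl}{4k}\right\rfloor\right)=\sum_l\left(\left\lfloor\frac p3\right\rfloor-hl-\left\lfloor\frac{rl}{4k}\right\rfloor\right).$$
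The last floor depends only on the sign of $r$. So $\varepsilon(\lambda_k)=\pm(-1)^h$, with a sign independent of $k$. But $h$ is even for $k=1$ and odd for the largest permissible $k$.

**The numbers $20,30,50$.** Here the units $-1-\lambda_k$, $(k,n)=1$, are all congruent modulo each prime above $5$. Their $\varepsilon$-values are $(-1)^{e(k)}$, where $e(k)=\#\{c\in X:kc\in\pm X\bmod n\}$. The following table contradicts (1).

| $n$ | $X$ | $e(1)$ | $k$ | $e(k)$ |
|---|---|---|---|---|
| 20 | 1, 3 | 2 | 3 | 1 |
| 30 | 1, 7 | 2 | 7 | 1 |
| 50 | 1, 3, 7, 9, 11, 13 | 6 | 3 | 3 |

**The numbers $3^j$ and $2\cdot3^j$.** Put $b=1+4n/3\equiv1\pmod{12}$. The unit
$$u=\sum_{|i|\le(b-1)/2}\zeta^i=\frac{\sin(\pi b/n)}{\sin(\pi/n)}$$
is congruent to $1$ above $3$. For $c\in X$, the sign of $\tau_cu$ is $(-1)^{\lfloor bc/n\rfloor}=(-1)^{\lfloor4c/3\rfloor}$. This is negative exactly when $c\equiv1\pmod3$. There are $\varphi(n/3)/2=3^{j-2}$ such $c$, so $\varepsilon(u)=-1$, contradicting (1). ∎

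Suppose Proposition 4 fails. Use Lemma 5 to remove repeated prime factors other than $3$, and then to remove $3$ if it occurs exactly once. If this process would end at $10$, we can instead reduce to $20$, $30$ or $50$. By Lemma 6, it remains to refute the following.

> **Standing assumption.** The number $n=3^jn_0$ is bad, where $n_0\ge5$ is squarefree and prime to $3$. Either $j\ge2$, or $j=0$ and $n$ is composite and different from $10$.

If there is a special prime $p$, then $p\ge5$ and $n=zp$, with $p\nmid z$ and $z\notin\{1,3\}$.

## 4. Signs of units as Dedekind sums

Let $\mathbb Z_{(2)}$ be the ring of rationals with odd denominator. Write $x\equiv_2x'$ when $x-x'\in2\mathbb Z_{(2)}$. Let $q(x)$ be the positive denominator of $x$.

Put $B(x)=\{x\}-\frac12$ for $x\notin\mathbb Z$, and $B(x)=0$ otherwise. It satisfies the distribution relation
$$\sum_{i\bmod k}B(x+i/k)=B(kx).$$
The Dedekind sum
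$$s(a/k)=\sum_{c\bmod k}B(ac/k)B(c/k)$$
depends only on the rational number $a/k$. Define the odd, $1$-periodic functions
$$\theta(x)=\tfrac12\bigl(s(3x)-3s(x)\bigr),\qquad \Theta(x)=\sum_{e\mid n}\mu(e)\theta(ex).$$

The function $h(x)=B(3x)-3B(x)$ equals $1,0,-1$ on the three open thirds of $(0,1)$. It satisfies the distribution relation for $3\nmid k$. For every $k\ge1$,
$$2\theta(a/k)=\sum_{c\bmod k}h(ac/k)B(c/k).\tag{4}$$

**Lemma 7.** *Let $g\mid n_0$, $d=n/g>1$ and $abg\equiv1\pmod d$. Then*
$$\Theta(a/d)=\mu(g)H_d(b),\qquad\text{where}\quad H_d(b)=\sum_{c\in X}B(bc/d).$$

*Proof.* Put $G(a)=\sum_{c\in(\mathbb Z/d)^\times}h(ac/d)B(c/d)$. Möbius inversion and (4) give $G(a)=2\sum_{e\mid d}\mu(e)\theta(ea/d)$. Since $(g,d)=1$,
$$2\Theta(a/d)=\sum_{e\mid g}\mu(e)G(ea).$$
On the other hand,
$$2H_d(b)=\sum_{c\in(\mathbb Z/n)^\times}h(c/n)B(bc/d)=\sum_{e\mid g}\mu(e)\sum_{\substack{c\bmod n/e\\(c,d)=1}}h(ec/n)B(bec/d).$$
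By distribution with $k=g/e$, the inner sum equals
$$\sum_{c\in(\mathbb Z/d)^\times}h(c/d)B(bec/d)=G(ag/e).$$
Replacing $e$ by $g/e$ finishes the proof. ∎

For a special prime $p$ and $p\nmid a$, define $\ell(a)\in\{0,1\}$ by $\left(\frac ap\right)=(-1)^{\ell(a)}$.

**Lemma 8.** *There are constants $C_d\in\mathbb Q$ and $\nu\in\{0,1\}$ such that, whenever $d=n/g$ with $g\mid n_0$ and $(a,d)=1$,*
$$\Theta(a/d)\equiv_2\begin{cases}C_d+\nu\ell(a)&\text{if $d$ is the special prime},\\ C_d&\text{otherwise.}\end{cases}$$

*Proof.* The case $d=1$ is trivial, so let $d>1$. Since $4\nmid d$, each reduced class modulo $d$ has a positive representative $b\equiv1\pmod4$. Consider the cyclotomic unit
$$u=\sum_{|i|\le(b-1)/2}\zeta^{gi}=\frac{\sin(\pi b/d)}{\sin(\pi/d)}.$$
The sign of $\tau_cu$ is $-1$ raised to the power
$$\lfloor bc/d\rfloor-\lfloor c/d\rfloor=(b-1)c/d-B(bc/d)+B(c/d).$$
Since $(b-1)c/d\equiv_20$, the difference $H_d(b)-H_d(1)$ lies in $\mathbb Z_{(2)}$, and it is even exactly when $\varepsilon(u)=1$. By Lemma 7, it remains to evaluate $\varepsilon(u)$.

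If there is no special prime, (1) gives $\varepsilon(u)=1$. Otherwise write $\zeta=\zeta'\zeta''$, with factors of orders $z$ and $p$. Replacing $\zeta$ by $\zeta'$ in the sum defining $u$ gives an element $u'$ congruent to $u$ at every prime above $p$.

If $d=p$, then $u'=b$. So $\varepsilon(u)=\left(\frac bp\right)^\nu$, with $\nu$ independent of $b$.

If $d\ne p$, then $\zeta'^g\ne1$, so $u'$ is a unit and (1) gives $\varepsilon(u)=\varepsilon(u')$. For $z=2$, we have $u'=1$. For $z\ge4$, identity (3) and $p\equiv\pm1\pmod z$ give
$$N_{K_n/K_z}y_n=\frac{-1-\zeta'^p-\zeta'^{-p}}{-1-\zeta'-\zeta'^{-1}}=1.$$
Hence $\varepsilon(u')=1$ by (2). ∎

We set $\nu=0$ if the first case of Lemma 8 does not occur.

## 5. A transformation law

We use two classical identities (see [6]). The first is Dedekind's identity
$$s(x)+s(x+\tfrac13)+s(x-\tfrac13)+s(9x)=4s(3x).\tag{5}$$
The second is Rademacher's three-term law. Let $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z)$, let $x=r/t$ be in lowest terms, and put $u=cr+dt$. If $ctu\ne0$, then
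$$12\bigl(s(Ax)-s(x)+s(A^{-1}\infty)\bigr)=3\operatorname{sgn}(ctu)-\frac{c^2+t^2+u^2}{ctu}.$$
With $\delta=x-A^{-1}\infty=u/(ct)$, the right side equals
$$3\operatorname{sgn}\delta-\delta-(A\infty-Ax)-\frac1{q(x)^2\delta}.\tag{6}$$

Put $N=n$ if $j\ge2$, and $N=3n$ if $j=0$. Expanding the definition of $\Theta$ gives $\Theta(x)=\sum_{e\mid N}r_es(ex)$, where
$$\sum_e r_e e^w=\tfrac12(3^w-3)\prod_{l\mid n,\ l\text{ prime}}(1-l^w).$$
For $g\mid n_0$, write $e*g=eg/(e,g)^2$. The product shows that
$$\sum r_e=\sum er_e=0,\qquad r_{e*g}=\mu(g)r_e.\tag{7}$$

For an integer $m$ prime to $3$, put $g=(m,n_0)$ and $c=N/g$. Choose $\bar m$ with $m\bar m\equiv1\pmod c$, and define
$$W_m=\begin{pmatrix}-g\bar m&(m\bar m-1)/c\\N&-m\end{pmatrix}.$$
Then $\det W_m=g$ and
$$W_mx=-\frac{\bar m}c-\frac1{c(Nx-m)}.\tag{8}$$

**Lemma 9.** *For rational $x\ne m/N$,*
$$\mu(g)\Theta(W_mx)=\Theta(x)-\Theta(m/N)-\frac{\kappa(x)}{12(x-m/N)},$$
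*where*
$$\kappa(x)=\sum_{e\mid N}\frac{r_e}{e\,q(ex)^2}=\frac12\sum_{e\mid n}\frac{\mu(e)}e\left(\frac1{3q(3ex)^2}-\frac3{q(ex)^2}\right).$$

*Proof.* For $e\mid N$, the matrix
$$A_e=\frac1{(e,g)}\begin{pmatrix}e&0\\0&1\end{pmatrix}W_m\begin{pmatrix}1/(e*g)&0\\0&1\end{pmatrix}$$
is integral and has determinant $1$. It sends $(e*g)x$ to $eW_mx$, and $(e*g)m/N$ to $\infty$. Apply the three-term law to $A_e$ at $(e*g)x$, multiply by $r_e$, and sum over $e$. By (7), the first three terms of (6) each contribute zero. The remaining terms give the formula. ∎

## 6. Parity at the points $m/N$

**Lemma 10.** *For $3\nmid m$, the number $\Theta(m/N)$ lies in $\mathbb Z_{(2)}$, and its parity depends only on $(m,n_0)$.*

*Proof.* If $j\ge2$, Lemma 8 shows that $\Theta(m/N)$ modulo $2\mathbb Z_{(2)}$ depends only on $(m,n_0)$. Comparing $m$ with $-m$ gives integrality, because $\Theta$ is odd.

Now let $j=0$, so $N=3n$.

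**Step 1: two identities.** Let $m\equiv\sigma\pmod3$ with $\sigma=\pm1$. Put $g=(m,n)$, $g'=(m-\sigma,n)$ and
$$x'=\frac{m-\sigma}{3n},\qquad x''=W_mx'=\frac{\sigma-\bar m}{3n/g}.$$
Then $q:=q(x')=n/g'$. Since $\sigma-\bar m\equiv\sigma\bar m(m-\sigma)\pmod{3n/g}$, we also have $q(x'')=n/(gg')$. Taking products over primes $l$, we find
$$\kappa(x')=-\frac4{3q^2}\prod_{l\mid q}(1-l)\prod_{l\mid n/q}\left(1-\frac1l\right)=-\frac{4\mu(q)\varphi(n)}{3qn}.$$
Lemma 9 therefore gives
$$\Theta(m/N)=\Theta(x')-\mu(g)\Theta(x'')-\sigma\frac{\mu(q)\varphi(n)}{3q}.\tag{9}$$

Next, (5) implies $\theta(x)+\theta(x+\frac13)+\theta(x-\frac13)=3\theta(3x)$. The same holds for $\Theta$, because $3\nmid n$. Given a class $m\bmod n$, choose representatives $m_+,m_-,m_0$ congruent to $1,-1,0$ modulo $3$, and put $x_0=m_0/N$. Then
$$\Theta(m_+/N)+\Theta(m_-/N)=3\Theta(3x_0)-\Theta(x_0).\tag{10}$$
Both $x_0$ and $3x_0$ have denominator $n/(m,n)$.

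**Step 2: $\nu=0$.** Suppose $\nu=1$, so $n=zp$ with $p$ special. If $p=5$, then $z$ divides $4$ or $6$, which forces the excluded value $n=10$. Hence $p\ge7$.

Let $m$ vary subject to $z\mid m$ and $m\not\equiv0,\pm1\pmod p$. Substitute (9) for both terms on the left of (10). In both, $g=z$ and $g'=1$, so the final terms of (9) cancel.

By Lemma 8, the two values $\Theta(x')$ are independent of $m$ modulo $2\mathbb Z_{(2)}$. So is the right side of (10), which is $\equiv_22C_p+\ell(3)$. The two points $x''$ are $a_\pm/p$, where
$$3a_\pm\equiv\pm1-m^{-1}\pmod p.$$
It follows that
$$\left(\frac{a_+a_-}p\right)=\left(\frac{1-m^2}p\right)$$
is constant for $m\not\equiv0,\pm1\pmod p$. The complete sum $\sum_{m\bmod p}\left(\frac{1-m^2}p\right)$ equals $\pm1$. So the sum over these $p-3\ge4$ classes has absolute value at most $2$, a contradiction.

**Step 3: conclusion.** Lemma 8 and oddness now show that $\Theta$ takes values in $\mathbb Z_{(2)}$ on $\frac1n\mathbb Z$, with parity depending only on the denominator. The final term of (9) lies in $\mathbb Z_{(2)}$, since $\varphi(n)$ is even and $4\nmid q$. Thus $\Theta(m/N)\in\mathbb Z_{(2)}$, and its parity is a function $T(g,g')$.

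The right side of (10) is even, so
$$T\bigl(g,(m-1,n)\bigr)=T\bigl(g,(m+1,n)\bigr)\qquad\text{whenever }(m,n)=g.$$
For any pair $g,g'$ that occurs, $n/(gg')$ is prime to $6$. Choose $m\equiv0,1,2$ modulo $g$, $g'$, $n/(gg')$, respectively. Then $(m-1,n)=g'$ and $(m+1,n)=(2,n/g)$. Hence $T(g,g')$ depends only on $g$. ∎

## 7. Propagation and contradiction

For $g\mid n_0$, write $T(g)\in\mathbb F_2$ for the parity in Lemma 10. Put
$$\Omega=\{x\in\mathbb Q:(N/n_0)\mid q(x)\},\qquad g(x)=\frac{n_0}{(q(x),n_0)}.$$
The points of $\Omega\cap\frac1N\mathbb Z$ are the $m/N$ with $3\nmid m$, and $g(m/N)=(m,n_0)$.

**Lemma 11.** *For every $x\in\Omega$, the number $\Theta(x)$ lies in $\mathbb Z_{(2)}$ and has parity $T(g(x))$.*

*Proof.* For $g\mid n_0$, an *Atkin–Lehner matrix of type $g$* is an integer matrix of determinant $g$ whose diagonal entries are divisible by $g$ and whose lower-left entry is divisible by $N$. A product of matrices of types $g$ and $g'$ is $(g,g')$ times a matrix of type $g*g'$ [1].

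If $V$ has type $g$ and $x=V\infty$ is finite, the determinant condition shows that $x\in\Omega$, that $g(x)=g$, and that the lower-left entry is $\pm gq(x)$. Conversely, Bézout's identity supplies such a $V$ for every $x\in\Omega$. The positive integer
$$\operatorname{ht}(x)=g(x)q(x)^2$$
is the square of that entry divided by $\det V$.

The matrix $W_m$ has type $g=(m,n_0)$. Considering $W_mV$, we find for $x\in\Omega\setminus\{m/N\}$ that $W_mx\in\Omega$ and
$$g(W_mx)=g*g(x),\qquad \operatorname{ht}(W_mx)=\operatorname{ht}(x)\,\frac{(Nx-m)^2}{g}.\tag{11}$$
Moreover, $3\mid q(ex)$ for every squarefree $e\mid n$. So $\kappa(x)=0$, and Lemma 9 becomes
$$\Theta(x)=\Theta(m/N)+\mu(g)\Theta(W_mx).\tag{12}$$

We next show that $T$ is additive. Let $g_1,g_2$ be coprime divisors of $n_0$ with $n_0/(g_1g_2)$ odd. Choose $m\equiv0,-1,1$ modulo $g_1$, $g_2$, $3n_0/(g_1g_2)$, respectively. For $x=(m+1)/N$, formula (8) gives $W_mx\in\frac1N\mathbb Z$. So (11) and (12) yield
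$$T(g_1g_2)=T(g_1)+T(g_2).$$
If $n_0/(g_1g_2)$ is even, the same equation follows by applying this to the pairs $(g_1g_2,2)$, $(g_1,2g_2)$ and $(g_2,2)$. Hence $T(g*g')=T(g)+T(g')$ for all $g,g'\mid n_0$.

Finally, we induct on the height, as in Ford's reduction by isometric circles. If $Nx\in\mathbb Z$, use Lemma 10. Otherwise, one of the two integers adjacent to $Nx$ is prime to $3$. Call it $m$. By (11), $W_mx$ has smaller height than $x$. Equation (12) and additivity complete the induction. ∎

*Proof of Proposition 4.* Choose $L=3^J>n+1$. All fractions $a/L$ with $3\nmid a$ lie in $\Omega$ and have $g(a/L)=n_0$. By Lemma 11, the values $\Theta(a/L)$ all have the same parity.

Let $t$ be the inverse of $1+L/3$ modulo $L$. It has order $3$, and $3t\equiv3\pmod L$. For $3\nmid a$, put
$$D(a)=\theta(ta/L)-\theta(a/L).$$
In $\Theta(ta/L)-\Theta(a/L)$, the terms with $3\mid e$ cancel. Therefore
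$$\sum_{e\mid n_0}\mu(e)D(ea)\equiv_20\qquad(3\nmid a).\tag{13}$$

Let $\bar a$ be the inverse of $a$ modulo $L$. By (4),
$$D(a)=\sum_{0<c<L/3}\left(\left\{\frac{\bar ac}L+\frac{\bar ac}3\right\}-\left\{\frac{\bar ac}L\right\}\right),$$
since the boundary terms at $c=\pm L/3$ cancel in the difference. Thus $D(a)\in\mathbb Z_{(2)}$, and
$$D(1)=\sum_{0<c<L/3}\{c/3\}=L/9$$
is odd.

Since $D(-a)=-D(a)$, reduction modulo $2$ gives a nonzero function $\bar D$ on the cyclic $3$-group $\mathcal G=(\mathbb Z/L)^\times/\{\pm1\}$. By telescoping, it belongs to
$$\mathcal V=\{f:\mathcal G\to\mathbb F_2\ :\ f(a)+f(ta)+f(t^2a)=0\text{ for all }a\}.$$

For each prime $l\mid n_0$, define $\partial_l:\mathcal V\to\mathcal V$ by $(\partial_lf)(a)=f(a)+f(la)$. This operator is injective. Indeed, $1<l<L-1$, so $l$ generates a nontrivial subgroup of $\mathcal G$, and that subgroup contains $t$. If $\partial_lf=0$, then $f$ is $t$-invariant, so $f=3f=0$.

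It follows that
$$\Bigl(\prod_{l\mid n_0}\partial_l\Bigr)\bar D\ne0,$$
contradicting (13). This refutes the standing assumption and proves Proposition 4, and hence Theorem 1. ∎
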